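\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Area}{\mathbf{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Flatness of randomly subdivided polygons:\\ the general case and the sharp rate}
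\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mark a random point on every side of a convex $d$-gon, pass to the polygon formed by these points, and iterate. Nguyen and Volkov conjectured that the shapes become flat whenever the splitting proportions are i.i.d.\ copies of a non-constant random variable $\xi\in(0,1)$. We prove this for all $d\ge3$, with exponential speed and with no invertibility or moment condition. One random side is already enough. For dependent proportions with a cyclically invariant law, flatness fails exactly when the rule preserves a rotational symmetry of order at least three. Finally, in the i.i.d.\ case and under one logarithmic moment, we show that the exponential rate is asymptotic to $4\pi^2d^{-3}\Var(\xi)\,\E\xi\,\E(1-\xi)/\E[\xi(1-\xi)]$ as $d\to\infty$.
\end{abstract}

\noindent\textbf{Keywords:} random subdivisions, products of random matrices, Lyapunov exponents, total positivity.

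\noindent\textbf{AMS subject classification:} 60D05, 60B20, 37H15.

\section{Introduction}

Repeated random subdivision tends to make a figure thin. Mannion~\cite{MAN} showed this for triangles spanned by three uniform points of the previous triangle, Diaconis and Miclo~\cite{DM} studied it for barycentric subdivision, and Volkov~\cite{VOL} proved it when an independent uniform point is taken on each side. There are exceptions: in Watson's model~\cite{WAT} all sides are split in the same random proportion, and the triangles do not degenerate. Nguyen and Volkov~\cite{NV} extended Volkov's model to polygons and to general distributions. The present paper settles the conjecture they left open and finds the speed of flattening for polygons with many sides.

Here is the model. Let $d\ge3$, and read indices modulo $d$. Let $L_0$ be a convex polygon with $d$ vertices, listed counterclockwise, no three of them collinear. Let $\bar\xi=(\xi_1,\dots,\xi_d)$ be a random vector in $(0,1)^d$. Define linear maps of $\R^d$ by
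\[
(Sx)_j=x_{j+1},\qquad (Hx)_j=(H(\bar\xi)x)_j=(1-\xi_j)x_j+\xi_jx_{j+1}.
\]
Let $H_1,H_2,\dots$ be independent copies of $H$, and put $H^{(n)}=H_n\cdots H_1$. If $Z_0$ is the $d\times2$ matrix of the vertices of $L_0$, then $L_n$ is the polygon with vertex matrix $Z_n=H^{(n)}Z_0$. The basic case is the following.

\begin{assumption}\label{iid}
The variables $\xi_1,\dots,\xi_d$ are i.i.d.\ copies of a non-constant random variable $\xi\in(0,1)$.
\end{assumption}

\begin{definition}
The thickness of a convex polygon $L$ is $h(L)=\Area(L)/\diam(L)^2$, where $\Area$ is the area. The sequence $L_n$ converges to flatness if $h(L_n)\to0$.
\end{definition}

In~\cite{NV} the longest side is used instead of the diameter; the two differ by a factor of at most $d$.

\begin{conjecture}[Nguyen and Volkov]\label{conj}
Under Assumption~\ref{iid}, $L_n$ converges to flatness almost surely.
\end{conjecture}

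The conjecture is proved in~\cite{NV} when $H$ is almost surely invertible. This is automatic for odd $d$. For even $d$ it excludes, for instance, every $\xi$ with an atom at $1/2$ or with atoms at both $a$ and $1-a$. An exponential rate is obtained there under the further condition $\E\log|\det H|>-\infty$.

We remove both conditions, and we also weaken Assumption~\ref{iid}. Let $\Sigma$ be the support of $\bar\xi$ in $(0,1)^d$.

\begin{assumption}\label{gen}
At least one of the following holds:
\begin{itemize}
\item[(A)] $\Sigma$ contains two vectors that differ in exactly one coordinate;
\item[(B)] $\Sigma$ is invariant under the cyclic shift $S$.
\end{itemize}
\end{assumption}

Condition (A) holds whenever the $\xi_j$ are independent and at least one of them is non-constant. It also follows from conditions (i) and (ii) in Section~6 of~\cite{NV}, which the authors expected to be sufficient. Let $q$ be the largest divisor of $d$ such that $\xi_{j+d/q}=\xi_j$ almost surely for all $j$. Thus $q$ is the order of the rotational symmetry that the rule preserves. We have $q=1$ in case (A), and $q=d$ in Watson's model.

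We prove that, under Assumption~\ref{gen}, \emph{$L_n$ converges to flatness if and only if $q\le2$, and the convergence is then exponentially fast} (Theorems~\ref{thm:flat} and~\ref{thm:exp}). Under Assumption~\ref{iid} and one logarithmic moment, we show that the rate $\gamma_d=-\lim n^{-1}\log h(L_n)$ satisfies
\[
\gamma_d\sim\frac{4\pi^2}{d^3}\cdot\frac{\Var(\xi)\,\E\xi\,\E(1-\xi)}{\E[\xi(1-\xi)]}\qquad(d\to\infty)
\]
(Theorem~\ref{thm:sharp}). For $d>3$ we know of no earlier quantitative estimate of this rate.

Our substitute for invertibility is that all $3\times3$ minors of $H$ are non-negative. Positivity of odd-order minors is a familiar feature of cyclic systems; see~\cite{BSZM}. It gives compact invariant sets of directions on which $H$ never vanishes. On these sets we can run the martingale argument of Furstenberg~\cite{FUR} and Guivarc'h and Raugi~\cite{GR}, presented in~\cite{BL}, and then obtain a rate from a theorem of Kesten~\cite{KES}, as is classical in that theory. P\'eneau~\cite{PEN} has proved exponential contraction for general strongly irreducible and proximal products, with singular matrices allowed and without moments. We do not use his theorem. It offers another route to the probabilistic steps once its algebraic hypotheses are verified, and algebraic statements of that kind are the main work of Section~\ref{sec:flat}. The asymptotic formula rests on the finite Fourier transform, applied to midpoint polygons by Schoenberg~\cite{SCH}, and on second moment computations of the type used for the random average process~\cite{FF,BRS}, of which our model is a periodic version.

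Section~\ref{sec:pos} collects the consequences of positivity. Section~\ref{sec:flat} proves the criterion for flatness; a reader interested only in Conjecture~\ref{conj} can skip everything about case (B). Section~\ref{sec:rate} treats the rate, and Section~\ref{sec:open} lists what remains open.

\section{Convex polygons and positive minors}\label{sec:pos}

Let $\one=(1,\dots,1)^{\sf T}$ and $V_0=\R^d/\R\one$, with the Euclidean norm of $\one^\perp$. Up to translation, a polygon $Z$ is a linear map $\R^2\to V_0$. Linear forms on $V_0$ are rows with zero sum. We write $\delta_j$ for the standard basis vectors, $\nabla_jx=x_{j+1}-x_j$, $\omega=e^{2\pi i/d}$, $\chi_k=(\omega^{jk})_j$ and $\hat x(k)=d^{-1}\sum_j\omega^{-jk}x_j$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants, which may depend on $d$.

For $I=\{i<j<k\}$, let $\Delta_I(Z)$ be the minor of the $d\times3$ matrix $(\one,Z)$ on the rows $I$. It is twice the signed area of the corresponding triangle. Thus $Z$ is \emph{convex} if all $\Delta_I(Z)>0$, and in that case
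\begin{equation}\label{fan}
2\Area(Z)=\sum_{j=2}^{d-1}\Delta_{\{1,j,j+1\}}(Z)\ge\max_I\Delta_I(Z).
\end{equation}
Call $Z$ \emph{weakly convex} if all $\Delta_I(Z)\ge0$ and not all are zero. Let $\cG$ be the monoid generated by $S$ and all $H(\bar\xi)$ with $\bar\xi\in(0,1)^d$.

\begin{lemma}\label{lem:minor}
For $g\in\cG$, the matrix $\Lambda^3g$ of $3\times3$ minors is non-negative, and $g$ preserves convexity and weak convexity. For convex $Z$,
\begin{equation}\label{arearatio}
\Area(HZ)\ge\max\bigl\{\min_j(1-\xi_j)^3,\ \min_j\xi_j^3\bigr\}\,\Area(Z).
\end{equation}
There is $n_0=n_0(d)$ such that $\Lambda^3g$ is strictly positive for every product $g$ of at least $n_0$ matrices $H(\bar\xi)$.
\end{lemma}

\begin{proof}
Expand a minor of $HY$, where $Y$ is any $d\times3$ matrix, by linearity in its rows. Each of the three indices either stays or advances by one. Terms with a repeated index vanish. In the other terms the cyclic order is kept, and a cyclic permutation of three rows is even. So $\Lambda^3H\ge0$, with entries at least $\prod_{i\in I}(1-\xi_i)$ at $(I,I)$ and at least $\prod_{i\in I}\xi_i$ at $(I,I+1)$. Also $\Lambda^3S$ is a permutation matrix. With~\eqref{fan}, this gives the first two assertions. The last one holds because any triple can be turned into any other by advancing one index at a time to a vacant place, and waiting is allowed.
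\end{proof}

Define
\[
\cU=\{Zu:\ Z\text{ weakly convex},\ u\in\R^2\setminus\{0\}\},\qquad
\cW=\{w\in V_0^*:\ wZ\ne0\text{ for all convex }Z\}.
\]
We regard both as sets of lines. For example, $\delta_j\in\cU$ and $\nabla_j\in\cW$. Call a linear map $W:V_0\to\R^2$ \emph{positive} if $\det(WZ)>0$ for all weakly convex $Z$. If $Z$ has columns $x,y$ and $z=x+iy$, the Cauchy--Binet formula gives
\begin{equation}\label{J}
J(z):=|\hat z(1)|^2-|\hat z(-1)|^2=4d^{-3}\sum_I\Delta_I(\chi_1)\Delta_I(z).
\end{equation}
So the first harmonic $x\mapsto\overline{\hat x(1)}\in\C=\R^2$, whose determinant on $Z$ is $J(z)/4$, is a positive map.

\begin{lemma}\label{lem:cones}
\begin{itemize}
\item[(a)] The sets of lines $\cU$ and $\cW$ are compact, and $g\,\cU\subset\cU$, $\cW g\subset\cW$ for $g\in\cG$.
\item[(b)] Let $W$ be positive. Then $Wg$ is positive for $g\in\cG$, $Wx\neq0$ for $x\in\cU$, and $h(Z)\asymp\det(WZ)/\|WZ\|^2$ uniformly over convex $Z$.
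\item[(c)] Fix a convex $Z$. Uniformly in $g\in\cG$, we have $\diam(gZ)\asymp\|g|_{V_0}\|$ and $\Area(gZ)\asymp\|\Lambda^2(g|_{V_0})\|$. In particular, $h(gZ)\asymp h(gZ')$ for any other fixed convex $Z'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cO$ be the compact set of weakly convex polygons whose columns are orthonormal in $V_0$. Every weakly convex polygon equals $Z'M$ with $Z'\in\cO$ and $M$ upper triangular with positive diagonal. Hence $\cU$ is compact. Suppose $wZ=0$ with $Z$ convex, and choose $u$ with $wu=1$. For $w'$ close to $w$, the polygon $Z-u(w'Z)/(w'u)$ is convex and is annihilated by $w'$. Hence $\cW$ is closed. Invariance follows from Lemma~\ref{lem:minor}.

The first two claims in (b) are immediate. If $Z$ is convex with singular values $s_1\ge s_2$, then $\diam Z\asymp s_1$ and $\Area(Z)\asymp s_1s_2$. Since $W\cO$ is a compact set of invertible matrices, the singular values of $WZ$ are comparable to those of $Z$. This proves (b).

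By compactness, $|wZ|\asymp|w|$ on $\cW$. Taking $w=(\delta_i-\delta_j)^{\sf T}g\in\cW$ and maximising over $i\neq j$ gives the estimate of the diameter. Finally,
\[
\Area(gZ)\le C\|\Lambda^2(g|_{V_0})\|\le C'\|\Lambda^3g\|\le C''\Area(gZ).
\]
The second inequality uses the equivariant injection $x\wedge y\mapsto\one\wedge x\wedge y$. The third uses $\Lambda^3g\ge0$ and $\Delta_I(Z)>0$.
\end{proof}

From now on, fix a product $g_0$ of $n_0$ matrices $H(\bar\xi)$ with $\bar\xi\in\Sigma$.

\begin{lemma}\label{lem:plane}
There are a convex polygon $Z^\circ$ and a positive map $W^\circ$ with $W^\circ Z^\circ=I$ such that $\Pi=Z^\circ W^\circ$ is a spectral projection of $g_0$ on $V_0$, and
\begin{equation}\label{dom}
\|M^{-n}\|\,\|g_0^n(I-\Pi)\|\to0,\qquad\text{where } M=W^\circ g_0Z^\circ.
\end{equation}
As $n\to\infty$, the lines $g_0^nx$ approach the plane $E=Z^\circ\R^2$ uniformly in $x\in\cU$, and the lines $wg_0^n$ approach the row space of $W^\circ$ uniformly in $w\in\cW$.
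\end{lemma}

\begin{proof}
Apply the Perron--Frobenius theorem to $\Lambda^3g_0$. The three largest eigenvalues of $g_0$ in modulus, counted with multiplicity, are non-zero and strictly dominate all others. The associated spectral projection $\Pi_3$ fixes $\one$, because $g_0$ is stochastic. Moreover, $\Lambda^3\Pi_3$ is the Perron projection, which has positive entries. So the range of $\Pi_3$ is spanned by $\one$ and the columns of a convex $Z^\circ$, and $\Pi_3$ maps weakly convex polygons to convex ones. Writing the induced projection of $V_0$ as $Z^\circ W^\circ$, we see that $W^\circ$ is positive. The gap between the eigenvalues gives~\eqref{dom}. The last claims follow from~\eqref{dom}, since $|W^\circ x|\asymp|x|$ on $\cU$ and $|wZ^\circ|\asymp|w|$ on $\cW$.
\end{proof}

\section{Convergence to flatness}\label{sec:flat}

\begin{theorem}\label{thm:flat}
Let Assumption~\ref{gen} hold. If $q\le2$, then $L_n$ converges to flatness almost surely. If $q\ge3$, then $\inf_nh(L_n)>0$ almost surely. In particular, Conjecture~\ref{conj} is true for every $d\ge3$.
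\end{theorem}

The second assertion is easy. If we start from the regular polygon, every $L_n$ has a rotational symmetry of order $q\ge3$. It then contains a regular $q$-gon with the same circumradius, so $h(L_n)\ge3\sqrt3/16$. Lemma~\ref{lem:cones}(c) transfers the lower bound to any $L_0$.

Assume now that $q\le2$. Let $\Gamma$ be the monoid generated by the matrices $H(\bar\xi)$ with $\bar\xi\in\Sigma$, together with $S$ in case (B). If both conditions hold, we work in case (A). Put $V=V_0$ if $q=1$. If $q=2$, let $V$ be the quotient of $\R^d$ by the $\Gamma$-invariant space of $(d/2)$-periodic vectors.

The map $W^\circ$ is well defined on $V$. Indeed, for $q=2$ the shift $S^{d/2}$ commutes with $g_0$, hence with $\Pi$, so $W^\circ S^{d/2}=BW^\circ$ for a $2\times2$ matrix $B$. Evaluating on the regular polygon gives $B=-I$. Therefore $W^\circ$ vanishes on $(d/2)$-periodic vectors.

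\subsection{Irreducibility}

\begin{lemma}\label{lem:irr}
The only $\Gamma$-invariant complex subspaces of $V\otimes\C$ are $0$ and $V\otimes\C$.
\end{lemma}

\begin{proof}
Let $U$ be invariant. In case (A), $\Gamma$ contains $H$ and $H'$ with $H-H'=c\,\delta_j\nabla_j$ and $c\ne0$. So either $\delta_j\in U$ or $\nabla_j$ vanishes on $U$. Use the identities
\begin{equation}\label{local}
H\delta_i=(1-\xi_i)\delta_i+\xi_{i-1}\delta_{i-1},\qquad
\nabla_iH=(1-\xi_i)\nabla_i+\xi_{i+1}\nabla_{i+1}.
\end{equation}
By induction, $U$ contains every $\delta_i$ in the first case and is annihilated by every $\nabla_i$ in the second.

In case (B), the preimage of $U$ in $\C^d$ is $S$-invariant, so it is spanned by some of the $\chi_k$. Let $F$ be the set of $l$ such that $\hat\xi(l)\ne0$ for some $\bar\xi\in\Sigma$. This set is symmetric and generates the subgroup $q\Z_d$. Since
\[
H\chi_k=\chi_k+(\omega^k-1)\sum_l\hat\xi(l)\chi_{k+l},
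\]
if $\chi_k$ is present and $k\neq0$, then $\chi_{k+l}$ is present for every $l\in F$. If $q=2$, one odd $k$ therefore yields all odd $k$. If $q=1$, one non-zero $k$ yields all of them, because the Cayley graph of $(\Z_d,F)$ remains connected after $0$ is deleted. Indeed, a finite connected graph has a vertex whose deletion leaves it connected, and here all vertices are equivalent.
\end{proof}

\subsection{Contracting property}

\begin{lemma}\label{lem:contr}
For every convex $Z$ we have $\inf_{g\in\Gamma}h(gZ)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cones}(c) we may take $Z=Z^\circ$. Suppose the infimum is positive. By Lemma~\ref{lem:cones}(b), the matrices $W^\circ gZ^\circ$, rescaled to determinant one, have compact closure $\mathcal K\subset SL(2,\R)$. In particular, the rescaled powers of $M$ are bounded, so a subsequence of them tends to $I$. By~\eqref{dom}, $\Pi$ is then a limit of positive multiples of powers of $g_0$. Since
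\[
(W^\circ gZ^\circ)(W^\circ g'Z^\circ)=W^\circ g\,\Pi\,g'Z^\circ,
\]
$\mathcal K$ is closed under multiplication. It is thus a compact group, and is conjugate to a group of rotations. After a change of basis in $\R^2$, every $W^\circ gZ^\circ$ is a multiple of a rotation.

Let $x,y$ be the columns of $Z^\circ$ and $w^1,w^2$ the rows of $W^\circ$ in this basis. Then $(w^1+iw^2)\,g\,(x+iy)=0$ for all $g\in\Gamma$. So the orbit of $x+iy$ spans a non-zero proper invariant subspace of $V\otimes\C$, contrary to Lemma~\ref{lem:irr}.
\end{proof}

\subsection{Strong irreducibility}

The following form of strong irreducibility is the one we need.

\begin{proposition}\label{prop:strong}
If $X\subset\cU$ is a non-empty closed $\Gamma$-invariant set of lines, then $W^\circ X$ consists of infinitely many lines.
\end{proposition}

\begin{proof}
Suppose that $W^\circ X$ is finite.

\smallskip\noindent\textbf{Reduction to two lines.}
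Choose $g_1\in\Gamma$ to minimise the number $N$ of lines in $W^\circ g_1X$, and put $W=W^\circ g_1$. By minimality, $WgX=WX$ for all $g\in\Gamma$. The set $X$ spans $V$ by Lemma~\ref{lem:irr}, so $N\ge2$. For each line of $WX$, pick a preimage in $g_0^nX$ and let $n\to\infty$ along a subsequence. By Lemma~\ref{lem:plane}, this gives $N$ distinct lines $x_1,\dots,x_N\in X\cap E$.

Each $Wg$ is injective on $E$, so it maps these lines bijectively onto $WX$. If $N\ge3$, this leaves only finitely many possibilities for $WgZ^\circ$ up to scalars, contrary to Lemmas~\ref{lem:cones}(b) and~\ref{lem:contr}. Hence $N=2$ and $X\cap E=\{x_1,x_2\}$.

\smallskip\noindent\textbf{Case (A).}
Choose representatives such that $Z=(x_1,x_2)$ is convex, and coordinates in $\R^2$ such that $WZ=I$. Every $WgZ$ is then diagonal or antidiagonal, with positive determinant. With $H,H'$ as in Lemma~\ref{lem:irr}, the matrix
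\[
WHgZ-WH'gZ=c\,(W\delta_j)(\nabla_jgZ)
\]
has rank one. If one term on the left were diagonal and the other antidiagonal, the determinant of their difference would be the sum of their determinants, which is positive. So they have the same type, and the difference has just one non-zero entry.

Thus the $j$th side $\nabla_jgZ$ of $gZ$ is parallel to a coordinate axis for every $g\in\Gamma$. But~\eqref{local} shows that for $g=I,H,H'$ this side has three different directions. This is a contradiction.

\smallskip\noindent\textbf{Case (B).}
We work in $V$ and put $D=\dim V\ge2$. By Lemma~\ref{lem:irr},
\begin{equation}\label{commonker}
\bigcap_{g\in\Gamma}\ker(Wg)=0.
\end{equation}
Let $\epsilon=1$ if $D$ is odd and $\epsilon=0$ otherwise. We first show that
\begin{equation}\label{corank}
\dim\ker(g|_V)\le\epsilon\qquad(g\in\Gamma).
\end{equation}
Call $x\in\R^d$ alternating if $x_jx_{j+1}<0$ for all $j$. A non-zero vector of $\ker H$ is alternating. If $Hx$ is alternating, then for a suitable sign the numbers $u_j=\pm(-1)^jx_j$ satisfy $(1-\xi_j)u_j>\xi_ju_{j+1}$. So they are all positive or all negative, and $x$ is alternating. Hence all non-zero vectors in the kernel of $g$ on $\R^d$ are alternating, and this kernel has dimension at most one. If $q=1$, the kernel on $V$ has the same dimension, and alternating vectors exist only when $D=d-1$ is odd. If $q=2$, identify $V$ with $\{x:S^{d/2}x=-x\}$, which contains alternating vectors only when $D=d/2$ is odd. This proves~\eqref{corank}.

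Next, put
\[
V_i=\{y\in V:\ Wgy\in Wgx_i\text{ for all }g\in\Gamma\},\qquad i=1,2.
\]
By~\eqref{commonker}, $V_1\cap V_2=0$. The set of $y\in V$ such that every $Wgy$ lies on one of the two lines of $WX$ is an intersection of unions of two hyperplanes. By Hilbert's basis theorem, it is a finite union of subspaces. Each of these subspaces is mapped into a single line by each $Wg$, so those that contain $x_i$ lie in $V_i$. Since $g_0^nX$ accumulates only at $x_1$ and $x_2$, some power $g_*=g_0^n$ maps $X$ into $V_1\cup V_2$.

Every $g\in\Gamma$ now splits $X$ into two classes, according to whether $g_*gx$ lies in $V_1$ or in $V_2$. The spans of the two classes intersect inside $\ker(g_*g)$. Call $Y=g'g_*X$, with $g'\in\Gamma$, a \emph{piece}, and call $Y_i=g'(g_*X\cap V_i)$ its halves. By the definition of $V_i$, every splitting puts $Y_1$ in one class and $Y_2$ in the other. By~\eqref{commonker} and~\eqref{corank}, the spans $A_i$ of the halves satisfy
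\[
A_1\cap A_2=0,\qquad \dim A_1+\dim A_2\ge D-\epsilon.
\]
The union $X^*$ of all pieces is $\Gamma$-invariant.

\smallskip\noindent\emph{Suppose $D\ne3$.} We claim that all $g$ induce the same unordered splitting of $X^*$. Otherwise there are pieces $Y,Y'$ such that, after relabelling halves, the identity puts $Y_1$ with $Y_1'$ while some $g$ puts $Y_1$ with $Y_2'$. Then $A_1\cap A_1'$ and $A_2\cap A_2'$ are independent subspaces of $\ker(g_*g)$, so their dimensions add up to at most $\epsilon$. Also $(A_1+A_1')\cap(A_2+A_2')\subset\ker g_*$. Therefore
\[
D+\epsilon\ge\dim(A_1+A_1')+\dim(A_2+A_2')\ge2(D-\epsilon)-\epsilon.
\]
This says $D\le4\epsilon$, which forces $D=3$. The claim follows.

Consequently, each element of $\Gamma$ preserves or exchanges the two classes of $X^*$. Let $B_1,B_2$ be their spans. Their sum and their intersection are invariant, and the intersection lies in $\ker g_*$. So $V=B_1\oplus B_2$ by Lemma~\ref{lem:irr}. Vectors of $\cU$ have non-zero first harmonic. If $S$ preserved $B_1$ and $B_2$, both would thus contain the plane spanned by the real and imaginary parts of $\chi_1$. So $S$ exchanges them, and so does one of $H$ and $HS^{-1}$, for any $\bar\xi\in\Sigma$. An operator exchanging $B_1$ and $B_2$ has trace zero. However, for $q=1$ the trace of $S$ on $V$ is $-1$. For $q=2$, the traces of $H$ and $HS^{-1}$ on $V$ are $\sum_{j\le d/2}(1-\xi_j)>0$ and $\sum_{j\le d/2}\xi_j>0$. This is a contradiction.

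\smallskip\noindent\emph{Suppose $D=3$.} Then $(d,q)$ is $(4,1)$ or $(6,2)$. View $X$ in the projective plane of $V$, with the plane of first harmonics as the line at infinity and $\chi_{d/2}$ as the origin $o$. In this chart $S$ is a rotation about $o$, of order $4$ if $d=4$ and of order $3$ if $d=6$. For each $g$, the set $X$ is covered by two lines through the point $k_g=\ker(Wg)$. Since $Wg$ is positive, $k_g$ is not at infinity and lies on none of the lines $S^jE$. Also $o\notin X$, and $X$ has a point not at infinity because it spans $V$.

If $d=4$, then $X$ contains the vertices of a square centred at $o$. Two non-parallel lines covering them must be the diagonals. So $k_g=o$ for all $g$, contrary to~\eqref{commonker}.

If $d=6$, no line contains three points of $X$. Indeed, such a line and its rotated images would all be covering lines; but the line at infinity is not a covering line, and any other line has three distinct images. So $|X|\le4$, and $X$ is a single orbit of three points. Any two of them lie on one of the lines $S^jE$. One of the covering lines is therefore some $S^jE$, and it contains $k_g$. This contradiction completes the proof.
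\end{proof}

The Markov chain $w\mapsto wH$ on the compact set of lines $\cW$ has the Feller property. Fix a stationary probability measure $\nu$ for it.

\begin{lemma}\label{lem:atoms}
For every $x\in\cU$ we have $\nu\{w:wx=0\}=0$.
\end{lemma}

\begin{proof}
The function $f(x)=\nu\{w:wx=0\}$ is upper semicontinuous on $\cU$, and $f(x)=\E f(Hx)$. Suppose its maximum $a$ is positive. The set $X$ of maximisers is closed and satisfies $H(\bar\xi)X\subset X$ for almost all $\bar\xi$, hence for all $\bar\xi\in\Sigma$.

Take more than $1/a$ elements of $X$. For each $n$, two of the sets $\{w:wg_0^nx=0\}$ intersect, since each has measure $a$. Some pair $x,x'$ occurs for infinitely many $n$. By Lemma~\ref{lem:plane}, a non-zero element of the row space of $W^\circ$ annihilates both $x$ and $x'$. So $W^\circ X$ consists of at most $1/a$ lines. In case (A), this contradicts Proposition~\ref{prop:strong}.

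In case (B), each $S^kX$ is also invariant under all $H(\bar\xi)$ with $\bar\xi\in\Sigma$. The same argument, with the measure $\nu S^{-k}$, shows that $W^\circ S^kX$ is finite. Then $\bigcup_kS^kX$ contradicts Proposition~\ref{prop:strong}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}

For convex $Z$, let $\nu_Z$ be the law of the line $wZ$ in $\R^2$ when $w$ has law $\nu$. It depends continuously on $Z$, is unchanged by scaling, and satisfies $\nu_Z=\E\nu_{HZ}$. By Lemma~\ref{lem:atoms}, it has no atoms. The same lemma gives the following fact:
\begin{equation}\label{dirac}
\text{if $Y_i$ are convex and } Y_i/\|Y_i\|\to xv^{\sf T},\text{ then $\nu_{Y_i}$ tends to the point mass at }\R v.
\end{equation}
Indeed, $x\in\cU$ by compactness, so $wx\ne0$ for $\nu$-almost all $w$.

For continuous $\varphi$, the sequence $m_n=\nu_{Z_n}(\varphi)$ is a bounded martingale. Hence $\nu_{Z_n}$ converges almost surely to a random measure $\nu_\infty$, with $\E\nu_\infty=\nu_{Z_0}$. Moreover, $\sum_n\E(m_{n+k}-m_n)^2<\infty$ for each $k$. So, almost surely, for all $k$ and all $\varphi$ in a countable dense set,
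\begin{equation}\label{GRlemma}
\int\bigl(\nu_{gZ_n}(\varphi)-\nu_{Z_n}(\varphi)\bigr)^2\,\P(H^{(k)}\in dg)\longrightarrow0.
\end{equation}

Fix such an outcome and suppose that $h(Z_n)\not\to0$. Along a subsequence, $Z_n/\|Z_n\|$ tends to a weakly convex $Z_*$. Let $k\ge n_0$. For every product $g$ of $k$ matrices $H(\bar\xi)$ with $\bar\xi\in\Sigma$, the polygon $gZ_*$ is convex. By~\eqref{GRlemma} and continuity, $\nu_{gZ_*}=\nu_\infty$ for all these $g$. In particular, $\nu_\infty$ has no atoms.

On the other hand, Lemma~\ref{lem:contr} provides $g_i\in\Gamma$ with $h(g_ig_0Z_*)\to0$. We may take the $g_i$ free of factors $S$, since in case (B) these can be moved to the left, where they do not affect $h$. By~\eqref{dirac}, $\nu_\infty$ is a point mass. This contradiction proves the theorem.\qed

\section{Convergence rate of random polygons}\label{sec:rate}

\subsection{Exponential convergence}

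\begin{theorem}\label{thm:exp}
Let Assumption~\ref{gen} hold and let $q\le2$. There is a constant $\gamma\in(0,\infty]$, independent of $L_0$, such that
\[
\limsup_{n\to\infty}\frac1n\log h(L_n)=-\gamma\qquad\text{a.s.}
\]
Suppose in addition that $\sum_j\E|\log\xi_j|<\infty$ or $\sum_j\E|\log(1-\xi_j)|<\infty$. Then $n^{-1}\log h(L_n)\to-\gamma$ almost surely and in $L^1$, and $\gamma=\mu_1-\mu_2<\infty$, where $\mu_1,\mu_2$ are the two largest Lyapunov exponents on $V_0$.
\end{theorem}

We use the following result.

\begin{proposition}[Kesten~\cite{KES}]\label{prop:kesten}
If $(X_n)$ is a stationary sequence of real random variables, then $\liminf n^{-1}(X_1+\dots+X_n)>0$ almost surely on the event $\{X_1+\dots+X_n\to\infty\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Lemma~\ref{lem:cones}(c), the upper limit does not depend on $L_0$. It is therefore invariant under the shift of the sequence $(H_n)$, and so is almost surely a constant $-\gamma$.

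Let $x^{(n)},y^{(n)}$ be the columns of $Z_n$, and put
\[
Y_n=\log\frac{|x^{(n)}|^2}{|x^{(n)}\wedge y^{(n)}|}\le-\log h(Z_n)+C.
\]
By Theorem~\ref{thm:flat} and~\eqref{dirac}, $\nu_\infty$ is the point mass at a random line $\R v$, and every limit point of $Z_n/\|Z_n\|$ has the form $xv^{\sf T}$. The law of $\R v$ is $\nu_{Z_0}$, which has no atoms. So the first coordinate of $v$ is almost surely non-zero, and $\inf_n|x^{(n)}|/\|Z_n\|>0$. Hence $Y_n\to\infty$ almost surely, for every convex $Z_0$.

Applying $H$ and then Gram--Schmidt orthonormalisation defines a Feller chain on the compact set $\cO$ from the proof of Lemma~\ref{lem:cones}. Draw $Z_0$ from a stationary law of this chain. It is almost surely convex, by the last assertion of Lemma~\ref{lem:minor}. The increment $Y_{n+1}-Y_n$ is a function of $H_{n+1}$ and of the state of the chain at time $n$, so the increments are stationary. Proposition~\ref{prop:kesten} gives $\gamma>0$.

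Under the moment condition, \eqref{arearatio} gives $\E\log\Area(L_n)\ge-Cn$, and the same bound follows for the diameter. By Lemma~\ref{lem:cones}(c) and Kingman's subadditive ergodic theorem, $n^{-1}\log\diam L_n\to\mu_1$ and $n^{-1}\log\Area(L_n)\to\mu_1+\mu_2$ almost surely and in $L^1$, with finite limits.
\end{proof}

\subsection{Polygons with many sides}

Under Assumption~\ref{iid}, write $\gamma_d$ for the rate $\gamma$, and set
\[
m=\E\xi,\qquad\sigma^2=\Var\xi,\qquad v=m(1-m),\qquad b=\E[\xi(1-\xi)]>0.
\]

\begin{theorem}\label{thm:sharp}
Let Assumption~\ref{iid} hold, and suppose that $\E|\log\xi|<\infty$ or $\E|\log(1-\xi)|<\infty$. Then
\[
\lim_{d\to\infty}d^3\gamma_d=\frac{4\pi^2v\sigma^2}{b}.
\]
In particular, $c\,d^{-3}\le\gamma_d\le C\,d^{-3}$ for all $d\ge3$, with positive constants depending only on the law of $\xi$.
\end{theorem}

For the Beta$(r,s)$ distribution the limit is $4\pi^2rs/(r+s)^3$. For uniform points it is $\pi^2/2$.

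The proof has three steps. We show that a polygon which is roughly an affine image of the regular one stays so over a block of order $d^2$ steps. We compute the mean gain in flatness over such a block. Then we show that other shapes are too rare to matter.

Below, $d$ is large and constants do not depend on $d$. A polygon is a vector $z\in\C^d$. We put $z^{(t)}=H^{(t)}z$ and $\|z\|^2=d^{-1}\sum_j|z_j|^2$, and let $\cF_t$ be the $\sigma$-field generated by $H_1,\dots,H_t$. The mean matrix $\bar H=(1-m)I+mS$ has eigenvalues $\lambda_k=1-m+m\omega^k$. We write $\lambda=\lambda_1$ and take frequencies in the range $-d/2<k\le d/2$. Note that
\begin{equation}\label{eig}
|\lambda_k|^2=1-v|\omega^k-1|^2,\qquad|\omega^k-1|\ge4|k|/d,\qquad
\max_{|k|\ge2}|\lambda_k/\lambda|=|\lambda_2/\lambda|\le1-c/d^2.
\end{equation}
The rows of $H$ are independent, so $\E\Lambda^3H=\Lambda^3\bar H$. By~\eqref{fan} and~\eqref{J}, for convex $z$,
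\begin{equation}\label{means}
\E\Area(z^{(t)})=\Area(\bar H^tz),\qquad\E J(z^{(t)})=|\lambda|^{2t}J(z).
\end{equation}
Since $cd^{-3}\le\Delta_I(\chi_1)\le C$, the same two formulas give
\begin{equation}\label{JA}
cd^{-6}\Area(z)\le J(z)\le C\Area(z).
\end{equation}

Call a convex $z$ \emph{normalised} if $\hat z(0)=\hat z(-1)=0$ and $\hat z(1)=1$. Up to a similarity, every convex polygon has the form $y=z+\zeta\bar z$ with $z$ normalised and $|\zeta|<1$. The ratio $R=\Area/J$ is invariant under orientation-preserving affine maps. Call a polygon \emph{good} if $R\le4$; the regular polygon is good. Every orthogonal projection of a normalised $z$ on a line has first harmonic of modulus $1/2$, and so has length at least $1$. Therefore
\begin{equation}\label{size}
\max_j|z_j|\le\diam z\le2\Area(z)=2R(z)\le Cd^6.
\end{equation}

We measure flatness by the similarity invariant
\[
\Psi(y)=\log\frac{|\hat y(1)|^2}{J(y)}.
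\]
By~\eqref{JA} and~\eqref{size}, $|\Psi+\log h|\le C\log d$. Hence Theorem~\ref{thm:exp} gives
\begin{equation}\label{gammaPsi}
\gamma_d=\lim_{t\to\infty}t^{-1}\E\Psi(y^{(t)}).
\end{equation}
If $L'\subset L$ are convex and $r=\Area(L')/\Area(L)$, then $r/2\le\diam L'/\diam L\le1$. To see the lower bound, enclose $L$ in a strip of minimal width parallel to one of its diameters. So $r\le h(L')/h(L)\le4/r$. With~\eqref{arearatio} and the moment condition, we get
\begin{equation}\label{onestep}
\E|\Psi(Hy)-\Psi(y)|\le Cd\qquad\text{for every convex }y.
\end{equation}
This and~\eqref{gammaPsi} are the only uses of the moment condition.

\begin{lemma}\label{lem:fluct}
Let $y$ be convex with $\max_j|y_j|\le16$. Put $\cE_t=\sum_j|\nabla_jy^{(t)}|^2$ and $Q=\sum_{t\ge0}\cE_t$. For every integer $p\ge2$ and all $t,k$,
\[
\E Q^p\le C_pd^p,\qquad
\E\bigl|\widehat{y^{(t)}}(k)-\lambda_k^t\hat y(k)\bigr|^p\le C_pd^{-p/2},\qquad
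\E\|y^{(t)}-\bar H^ty\|^2\le Cd^{-1/2}.
\]
\end{lemma}

\begin{proof}
For any $y\in\C^d$,
\begin{equation}\label{square}
\E(Hy)_j^2=(1-m)y_j^2+my_{j+1}^2-b(\nabla_jy)^2,
\end{equation}
and the same identity holds with squared moduli in place of squares. Summing the latter over $j$ and over time gives
\[
b\,\E\Bigl[\sum_{s\ge t}\cE_s\Bigm|\cF_t\Bigr]\le\sum_j|y_j^{(t)}|^2\le256\,d.
\]
Now use $Q^p\le p!\sum_{t_1\le\dots\le t_p}\cE_{t_1}\cdots\cE_{t_p}$ and condition successively. This standard energy estimate yields the first bound.

Let $\xi_j^{(s+1)}$ be the proportions in $H_{s+1}$. Then
\begin{equation}\label{duhamel}
\widehat{y^{(t)}}(k)-\lambda_k^t\hat y(k)
=\frac1d\sum_{s<t}\sum_j\lambda_k^{t-1-s}\omega^{-jk}\bigl(\xi_j^{(s+1)}-m\bigr)\nabla_jy^{(s)}.
\end{equation}
In lexicographic order of $(s,j)$, the terms are martingale differences, and their squared moduli add up to at most $Q/d^2$. Burkholder's inequality~\cite{BUR} bounds the $L^p$ norm of a martingale by a constant times that of its square function. This gives the second bound.

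By~\eqref{duhamel}, the third expectation equals
\[
\sigma^2d^{-2}\sum_{s<t}\E\cE_s\sum_k|\lambda_k|^{2(t-1-s)}.
\]
By~\eqref{eig}, the inner sum is at most $C(1+d/\sqrt{t-s})$. For $t-s\le d$, use $\cE_s\le C$, which holds because the perimeter is at most $32\pi$. For the other $s$, use $\E Q\le Cd$. Each part contributes $O(d^{-1/2})$.
\end{proof}

Let $T=Kd^2$, where $K$ is a sufficiently large fixed integer. From now on, constants may depend on $K$ unless we say otherwise. In the next two lemmas, $y=z+\zeta\bar z$ is good, with $z$ normalised and $|\zeta|<1$. By~\eqref{size}, $|z_j|\le8$, so Lemma~\ref{lem:fluct} applies to both $z$ and $y$. All estimates are uniform in $y$.

\begin{lemma}\label{lem:stay}
For every $p$, $\P(y^{(T)}\text{ is not good})=O(d^{-p})$.
\end{lemma}

\begin{proof}
By affine invariance we may take $y=z$. By Lemma~\ref{lem:fluct}, outside an event of probability $O(d^{-p})$ we have $Q\le d^{1.1}$ and
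\[
|\widehat{z^{(t)}}(k)-\lambda_k^t\hat z(k)|\le d^{-0.4}\qquad\text{for all $k$ and all }t\le T.
\]
Choose $t\in[T-d^{1.9},T]$ with $\cE_t\le d^{-0.8}$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\sum_{|k|>d^{0.3}}|\widehat{z^{(t)}}(k)|
\le\Bigl(\frac{\cE_t}{d}\sum_{|k|>d^{0.3}}|\omega^k-1|^{-2}\Bigr)^{1/2}\le Cd^{-0.05}.
\]
Put $\ell=e^{-2\pi^2vK}$. By~\eqref{eig} and dominated convergence, the remaining frequencies contribute at most
\[
|\lambda|^t+8\sum_{|k|\ge2}|\lambda_k|^t+3d^{-0.1}=\ell+8\sum_{k\in\Z,\,|k|\ge2}\ell^{k^2}+o(1).
\]
If $K$ is large, $z^{(t)}$ therefore lies in a disc of radius $1.1\ell+o(1)$. So does $z^{(T)}$, because the polygons are nested. Also $J(z^{(T)})=\ell^2+o(1)$. Since $1.21\pi<4$, the polygon $z^{(T)}$ is good.
\end{proof}

\begin{lemma}\label{lem:gain}
There is a constant $C_0$, independent of $K$, such that
\[
\Bigl|\E\Psi(y^{(T)})-\Psi(y)-\frac{4\pi^2v\sigma^2K}{bd}\Bigr|\le\frac{C_0+o(1)}{d}\qquad(d\to\infty).
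\]
\end{lemma}

\begin{proof}
Define the mean zero martingales
\[
U_t=\lambda^{-t}\widehat{y^{(t)}}(1)-1,\qquad
U_t'=\lambda^{-t}\widehat{z^{(t)}}(1)-1,\qquad
U_t''=\bar\lambda^{-t}\widehat{z^{(t)}}(-1),
\]
and put
\[
D_t=|\lambda|^{-2t}J(z^{(t)})-1=2\Re U_t'+|U_t'|^2-|U_t''|^2.
\]
Then $\E D_t=0$ by~\eqref{means}, and
\[
\Psi(y^{(t)})-\Psi(y)=2\log|1+U_t|-\log(1+D_t).
\]
For $t\le T$ we have $|\lambda|^{-t}=O(1)$. So the three martingales are bounded and, by Lemma~\ref{lem:fluct}, are $O(d^{-1/2})$ in every $L^p$. Their jumps are $O(1/d)$, because the perimeters are bounded.

Let $\tau$ be the first time at which one of them exceeds $1/10$ in modulus. Then $\P(\tau\le T)=O(d^{-p})$ for every $p$. On this event $\Psi(y^{(\tau)})-\Psi(y)$ is bounded. By~\eqref{onestep} and the strong Markov property, the event contributes at most $CdT\,\P(\tau\le T)$ to the expectation. On its complement we expand the logarithms to second order. This gives
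\begin{align}
\E\Psi(y^{(T)})-\Psi(y)&=-\Re\E U_T^2+\tfrac12\E D_T^2+O(d^{-3/2})\notag\\
&=-\Re\E U_T^2+\Re\E(U_T')^2+\E|U_T'|^2+O(d^{-3/2}).\label{taylor}
\end{align}

To evaluate $\E U_T^2$, set
\[
p_t=\frac{\lambda^{-2t}}d\sum_j\omega^{-2j}\E(y_j^{(t)})^2,\qquad
f_t=\frac{\lambda^{-2(t+1)}}d\sum_j\omega^{-2j}\E(\nabla_jy^{(t)})^2.
\]
By~\eqref{duhamel}, $\E U_T^2=\sigma^2d^{-1}\sum_{t<T}f_t$. From~\eqref{square} and the identity $\lambda_2=\lambda^2+v(\omega-1)^2$, we get
\[
bf_t=p_t-p_{t+1}+v(\omega-1)^2\lambda^{-2}p_t.
\]
Hence
\begin{equation}\label{telescope}
\E U_T^2=\frac{\sigma^2}{bd}\Bigl(p_0-p_T+v(\omega-1)^2\lambda^{-2}\sum_{t<T}p_t\Bigr).
\end{equation}
By the last bound of Lemma~\ref{lem:fluct}, uniformly in $t\le T$,
\[
p_t=\sum_{k+l\equiv2}(\lambda_k\lambda_l/\lambda^2)^t\,\hat y(k)\hat y(l)+o(1).
\]
The term $k=l=1$ equals $1$. In every other non-zero term, both frequencies are non-zero and one has modulus at least $2$. Therefore
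\[
|p_t-1|\le256\,|\lambda_2/\lambda|^t+o(1).
\]
Now use~\eqref{eig} and $d^2(\omega-1)^2\lambda^{-2}\to-4\pi^2$. The bracket in~\eqref{telescope} differs from $-4\pi^2vK$ by at most $C+o(1)$, with $C$ independent of $K$. The choice $\zeta=0$ gives the same estimate for $\E(U_T')^2$.

Similarly, put $r_t=|\lambda|^{-2t}\E\|z^{(t)}\|^2$. The version of~\eqref{square} for moduli gives
\[
\E|U_T'|^2=\frac{\sigma^2}{bd}\Bigl(r_0-r_T+(|\lambda|^{-2}-1)\sum_{t<T}r_t\Bigr).
\]
Here $|r_t-1|\le64|\lambda_2/\lambda|^{2t}+o(1)$ and $d^2(|\lambda|^{-2}-1)\to4\pi^2v$. So this bracket differs from $4\pi^2vK$ by at most $C+o(1)$, again with $C$ independent of $K$. Substituting the three estimates in~\eqref{taylor} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:return}
There are a constant $B$ and an integer $N=O(\log d)$ such that $\P(z^{(NT)}\text{ is good})\ge d^{-B}$ for every convex $z$.
\end{lemma}

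\begin{proof}
We may assume that $z$ is normalised. Let $n=NT$ with $N=\lceil C_1\log d\rceil$. If $C_1$ is large, then by~\eqref{eig} and~\eqref{size} the polygon $\bar H^nz$ lies in a disc of radius
\[
|\lambda|^n+Cd^7|\lambda_2|^n\le1.1|\lambda|^n.
\]
By~\eqref{means}, for some constant $B'$,
\[
\E\bigl[4J(z^{(n)})-\Area(z^{(n)})\bigr]\ge(4-1.21\pi)|\lambda|^{2n}\ge d^{-B'}.
\]
The variable inside the expectation is negative unless $z^{(n)}$ is good. By~\eqref{JA}, it never exceeds $C\Area(z)\le C'd^6$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Start from the regular polygon, and let $\varepsilon_i$ be the probability that $L_{iT}$ is not good. Let $\eta$ be the supremum of the probability in Lemma~\ref{lem:stay} over good polygons. By Lemma~\ref{lem:return} and the Markov property,
\[
\varepsilon_i\le N\eta\quad(i\le N),\qquad
\varepsilon_{i+N}\le(1-d^{-B})\varepsilon_i+N\eta.
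\]
Hence $\sup_i\varepsilon_i\le Nd^B\eta=O(d^{-p})$ for every $p$.

Estimate the mean increment of $\Psi$ over each block of $T$ steps. Use Lemma~\ref{lem:gain} if the block starts from a good polygon, and~\eqref{onestep} otherwise. Then~\eqref{gammaPsi} yields
\[
\Bigl|Kd^2\gamma_d-\frac{4\pi^2v\sigma^2K}{bd}\Bigr|\le\frac{C_0+o(1)}d.
\]
Multiply by $d/K$, let $d\to\infty$, and then let $K\to\infty$. This gives the limit. The two-sided bound follows because $0<\gamma_d<\infty$ for each $d$, by Theorem~\ref{thm:exp}.
\end{proof}

\section{Generalizations and open problems}\label{sec:open}

Without Assumption~\ref{gen}, the condition $q\le2$ does not imply flatness. Take $d=3$, and let $\bar\xi$ equal $(\frac23,\frac23,\frac23)$ or $(\frac12,\frac34,\frac34)$ with equal probabilities. Then $q=1$. Both matrices have trace zero on the plane $V_0$, so their squares are scalar. The simple random walk on the infinite dihedral group is recurrent, and so $L_n$ is homothetic to $L_0$ infinitely often. We have not classified all such examples among laws without cyclic symmetry.

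Two quantitative questions remain. First, we do not know whether the lower bound $\liminf_d d^3\gamma_d\ge4\pi^2v\sigma^2/b$ holds without the logarithmic moment. Second, the constant $c$ in Theorem~\ref{thm:sharp} depends on the law of $\xi$. It would be interesting to decide whether $\gamma_d\ge c\Var(\xi)/d^3$ holds with an absolute constant $c>0$.

\end{document}
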